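\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\ku}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathcal B}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\Hb}{\overline H}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Rep}{\operatorname{Rep}}

\theoremstyle{plain}
\newtheorem{lema}{Lemma}[section]
\newtheorem{theorem}[lema]{Theorem}
\newtheorem{cor}[lema]{Corollary}
\newtheorem{question}{Question}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}[lema]{Definition}
\newtheorem{exa}[lema]{Example}
\theoremstyle{remark}
\newtheorem{obs}[lema]{Remark}

\begin{document}

\title[Hopf subalgebras of prime index]
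{Hopf algebras with a semisimple Hopf subalgebra of prime index are
semisimple or lift a quantum line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16T05; 18M20}

\begin{abstract}
Let $H$ be a finite-dimensional complex Hopf algebra with a semisimple Hopf
subalgebra $K$ of prime index $p$. We prove that either $H$ is semisimple, and
the quotient $H/K^+H$ comes from a permutation group of degree $p$, or $K$ is
the coradical of $H$ and $H$ is a lifting of a quantum line. It follows that a
Hopf algebra containing the group algebra of a non-abelian finite simple group
with prime index is a group algebra; it is not assumed to be pointed. The
theorem of Kac and Zhu, and the recently proved semisimplicity in odd
dimension $pq$, follow from the cases where $\dim K$ is $1$ or a prime.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
The most successful approach to the classification of finite-dimensional
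complex Hopf algebras is the Lifting Method \cite{AS}. It starts from a
semisimple Hopf subalgebra $K\subset H$, typically a group algebra $\ku G$,
and recovers $H$ from a Nichols algebra over $K$. In this way Andruskiewitsch,
Fantino, Gra\~na and Vendramin \cite{AFGV} showed that a finite-dimensional
pointed Hopf algebra with group $\mathbb A_m$, $m\geq 5$, is a group algebra.
See \cite{AC, AHV, AAHLRV} for recent results on other groups.

The method has to \emph{assume} that $K$ is the coradical of $H$. Deciding when
this assumption holds is a main difficulty in the classification of Hopf
algebras of a given dimension, see \cite{BG}. We settle this problem when the
index $[H:K]=\dim H/\dim K$ is prime.

\subsection{}
Several cases of prime index are known.
\begin{itemize}
\item If $K=\ku$, then $H$ is a group algebra, by Kac and Zhu \cite{Z}.
\item If $\dim K$ is prime, then $H$ is semisimple or a Taft algebra. This is
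due to Ng in dimensions $p^2$ and $2p$ \cite{Ng1,Ng2}. The long-standing case
of odd dimension $pq$ was just solved by Zhen, Liu and Yu \cite{ZLY}.
\item Index $2$ is treated in \cite[Prop. 1.3]{HN}. Group algebras of prime
index in dimensions $p^3$ and $4p$ are studied in \cite{G,CN}.
\item If $H$ is semisimple and the index is the least prime dividing $\dim H$,
then $K$ is normal \cite{KM}.
\end{itemize}

\subsection{}
Our first main result has no restriction on the prime or on $\dim K$. Let
$\ku x$ be a one-dimensional Yetter-Drinfeld module over $K$, given by a
group-like $g\in G(K)$ and a character $\eta\in G(K^*)$. If $\eta(g)$ has order
$p$, then its Nichols algebra is $\ku[x]/(x^p)$, called a \emph{quantum line}.
Recall also that $\Hb=H/K^+H$ is a Yetter-Drinfeld module over $H$, whose dual
is a commutative algebra in the category $\Zc$ of such modules; see
\S\ref{subsec:yd}.

\begin{theorem}\label{th:main}
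Let $H$ be a finite-dimensional complex Hopf algebra and $K$ a semisimple Hopf
subalgebra of prime index $p$. Then exactly one of the following holds.
\begin{enumerate}
\item[(i)] $H$ is semisimple. In this case there are a transitive subgroup
$\Gamma$ of $\mathbb S_p$ and a full braided embedding
$\Rep\Gamma\hookrightarrow\Zc$ that sends the algebra of functions on
$\{1,\dots,p\}$ to the dual of $\Hb$.
\item[(ii)] $K$ is the coradical of $H$, and $\gr H\simeq \ku[x]/(x^p)\#K$ is
the bosonization of a quantum line.
\end{enumerate}
In particular, $H$ is semisimple unless $p$ divides both $|G(K)|$ and
$|G(K^*)|$.
\end{theorem}

Every $\Gamma$ occurs in (i): take $H=\ku\Gamma$ and a point stabilizer. Every
quantum line of dimension $p$ occurs in (ii); for their liftings see
\cite{CDMM}. A first consequence is a braided form of the Kac-Zhu theorem.

\begin{cor}\label{cor:braided}
A Hopf algebra of prime dimension in the category of Yetter-Drinfeld modules
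over a semisimple Hopf algebra is semisimple or a quantum line.
\end{cor}

\subsection{}
Our second main result is a counterpart of the theorem of \cite{AFGV}, in which
a hypothesis on the dimension takes the place of pointedness.

\begin{theorem}\label{th:groups}
Let $G$ be a finite group without non-trivial abelian normal subgroups; for
instance, any non-abelian simple group, or $\mathbb S_m$ with $m\geq 5$. If a
Hopf algebra $H$ contains $\ku G$ as a Hopf subalgebra of prime index, then $H$
is a group algebra.
\end{theorem}

The proof does not use the classification of finite simple groups.

\subsection{}
Both results rest on a dichotomy that holds for many non-semisimple $K$ too. A
Hopf algebra has the \emph{Chevalley property} \cite{AEG} if its Jacobson
radical is a Hopf ideal. Examples are semisimple Hopf algebras, bosonizations
of finite-dimensional Nichols algebras over them, and duals of pointed Hopf
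algebras.

\begin{theorem}\label{th:dichotomy}
Let $H$ be a finite-dimensional complex Hopf algebra and $K$ a Hopf subalgebra
of prime index with the Chevalley property. Then either $K$ contains the
coradical of $H$, or $H=K\oplus H'$ for a subcoalgebra $H'$.
\end{theorem}

This is the analogue of the fact that a field extension of prime degree is
purely inseparable or separable. It fails for every composite index, see
Example \ref{exa:composite}. We were not able to answer the following
questions.

\begin{question}
Does Theorem \ref{th:dichotomy} hold without the Chevalley property?
\end{question}

\begin{question}
Is every complex Hopf algebra of square-free dimension semisimple?
\end{question}

The second one has a positive answer in the quasitriangular case \cite{BYZ}. By
Theorem \ref{th:main}, a counterexample of least dimension has neither Hopf
subalgebras nor Hopf quotients of prime index.

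\subsection{}
To prove Theorem \ref{th:dichotomy} we attach to $K\subset H$ a Hecke ring over
$\Z$ and show that it is local modulo $p$. This bounds from below the
contribution of each double coset to a certain trace. The bounds add up to the
exact value of the trace, and this leaves no room for extensions between
different double cosets.

The locality argument adapts that of Hanaki for association schemes \cite{Ha},
which was applied to schemes of prime order in \cite{HU}. The use of regular
characters goes back to \cite{LR1,LR2}, and cosets of simple comodules to
\cite{NR,Bu}. Divisibility and positivity in Grothendieck rings were combined in
a different way in \cite{E}. Lemma \ref{lema:roots} is an argument of Shapovalov
type, cf. \cite{HY}, and the permutation group is found by a coprimality
argument in the manner of Burnside.

Section \ref{sec:prel} contains preliminaries and Section \ref{sec:tech} the
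tools, which are valid for any index. The theorems are proved in Section
\ref{sec:prime}.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
All vector spaces are complex and finite-dimensional, and comodules are right
comodules. We write $\Delta(h)=h_1\ot h_2$ for the comultiplication and
$w\mapsto w_{[0]}\ot w_{[1]}$ for a coaction. Left multiplication by $a$ on $H$
is denoted $L_a$. Throughout, $H$ is a Hopf algebra of dimension $n$ and $K$ is
a Hopf subalgebra.

We use freely two theorems. By \cite{NZ}, every $(K,H)$-Hopf module, in
particular $H$, is free over $K$. By \cite{LR1,LR2}, a Hopf algebra is
semisimple iff it is cosemisimple iff $S^2=\id$; in that case its regular
character is an integral in the dual.

\subsection{Characters}
The \emph{character} of a comodule $W$ is the element $\chi_W\in H$ such that
$f(\chi_W)$ is the trace of $w\mapsto w_{[0]}f(w_{[1]})$, for all $f\in H^*$.
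Characters are cocommutative, additive on exact sequences and multiplicative on
tensor products, and $\eps(\chi_W)=\dim W$. The characters of the simple
comodules are linearly independent and form a $\Z$-basis of a subring
$A\subset H$.

The comodules $W\ot H$ and $H\ot W$ are sums of $\dim W$ copies of $H$. Hence
\begin{equation}\label{eq:regular}
a\chi_H=\chi_Ha=\eps(a)\chi_H,\qquad a\in A.
\end{equation}
The same applies to $K$, so that
$$e:=\chi_K/\dim K$$
is an idempotent. Dually, $\rho\in H^*$ given by $\rho(a)=\Tr L_a$ satisfies
$\rho^2=n\rho$.

\begin{lema}\label{lema:chevalley}
Assume that $K$ has the Chevalley property. Let $\overline K$ be its quotient by
the radical and $d=\dim K/\dim\overline K$. Then:
\begin{enumerate}
\item[(a)] The projective cover of the trivial $K$-module has dimension $d$, and
$d$ divides the dimension of every projective left or right $K$-module.
\item[(b)] $\dim eK=d$.
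\end{enumerate}
\end{lema}

\begin{proof}
(a). Let $P$ be this projective cover and $U,U'$ simple modules. Since
$U'\ot U^*$ is semisimple, $\Hom(P\ot U,U')\simeq\Hom(P,U'\ot U^*)$ has
dimension $1$ if $U\simeq U'$, and $0$ otherwise. Thus $P\ot U$ is the
projective cover of $U$, and $\dim K=\dim P\sum_U(\dim U)^2$. The antipode
exchanges left and right modules.

(b). As $K^*$ is free over $\overline K^*$, the $\overline K$-comodule $K$ is a
sum of $d$ copies of $\overline K$. So the image of $e$ in $\overline K$ is
$\chi_{\overline K}/\dim\overline K$, the normalized integral. Hence $eK$ is the
projective cover of the trivial right module.
\end{proof}

\subsection{Double cosets}\label{subsec:cosets}
For simple $H$-comodules $Y,Y'$, write $Y\sim Y'$ if $Y'$ is a composition
factor of $K\ot Y\ot K$.

\begin{lema}\label{lema:cosets}
The relation $\sim$ is an equivalence relation, and $e\chi_Ye/\dim Y$ depends
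only on the class of $Y$.
\end{lema}

\begin{proof}
The map $\Pi(a)=eae$ on $A\ot\Q$ is idempotent, preserves $\eps$, fixes
$\chi_H$, and has non-negative entries in the basis $(\chi_Y)$. Thus $\sim$ is
transitive, and it is clearly reflexive.

Fix $Y'$ and let $\Sigma=\{Y'':Y'\sim Y''\}$. Write $\chi_H=a+b$ with $a$
supported on $\Sigma$ and $b$ on its complement. Since $\Pi(a)$ is supported on
$\Sigma$, the part of $\Pi(b)$ supported on $\Sigma$ is $a-\Pi(a)$. It has
non-negative coefficients and is killed by $\eps$, so it is $0$. Every simple
comodule occurs in $H$; hence $Y\sim Y'$ forces $Y\in\Sigma$. This proves
symmetry.

On the span of one class, $\Pi$ is an idempotent matrix with positive entries.
By Perron's theorem it has rank one.
\end{proof}

Let $D_0,\dots,D_{r-1}$ be the classes, called \emph{double cosets}, where $D_0$
consists of the simple $K$-comodules. Set $u_i=e\chi_Ye/\dim Y$ for $Y\in D_i$.
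Then $u_0=e,u_1,\dots,u_{r-1}$ is a basis of the algebra $e(A\ot\Q)e$, and each
product $u_iu_j$ is a convex combination of the $u_l$. Since
$\chi_H=e\chi_He$, we have
\begin{equation}\label{eq:ni}
\chi_H=\sum_i n_iu_i,\qquad\text{where } n_i=\sum_{Y\in D_i}[H:Y]\dim Y
\end{equation}
and $[H:Y]$ is the multiplicity of $Y$ as a composition factor of $H$.

Let $C_i\neq0$ be the largest subcomodule of $H$ with all composition factors in
$D_i$. It is stable under the comodule endomorphisms of $H$, hence it is a
subcoalgebra. Also $KC_iK=C_i$, because $KC_iK$ is a quotient of
$K\ot C_i\ot K$. Observe that
\begin{equation}\label{eq:ci}
\dim C_i\leq n_i,
\end{equation}
with equality iff $H/C_i$ has no composition factor in $D_i$.

\subsection{Yetter-Drinfeld modules}\label{subsec:yd}
Let $\Zc$ be the category of right Yetter-Drinfeld modules over $H$. The
compatibility condition and the braiding are
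$$(xh)_{[0]}\ot(xh)_{[1]}=x_{[0]}h_2\ot S(h_1)x_{[1]}h_3,\qquad
c(x\ot y)=y_{[0]}\ot xy_{[1]}.$$
The quotient $\Hb=H/K^+H$ belongs to $\Zc$, with right multiplication and
coaction $\overline h\mapsto\overline{h_2}\ot S(h_1)h_3$. Let $R$ be its dual.

Assume in the rest of this subsection that $H$ is semisimple. Then $\Zc$ is a
modular category whose dimensions are the usual ones. Let $s_{X,X'}$ be the
trace of the double braiding on $X\ot X'$. We need the following facts.
\begin{enumerate}
\item[(Z1)] If $X$ is simple, then $s_{X',X}/\dim X$ is an algebraic integer for
all $X'$ \cite[\S 8.13]{EGNO}.
\item[(Z2)] $R$ is a connected \'etale (that is, commutative and separable)
algebra in $\Zc$, with trivial twist. It is the algebra attached in
\cite[Th. 4.10]{DMNO} to the subcategory of $K$-comodules in the category of
$H$-comodules. The $R$-modules in $\Zc$ form a fusion category, in which $M$ has
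Frobenius-Perron dimension $\dim M/\dim R$. This rational number is therefore
an integer.
\item[(Z3)] An $R$-module is \emph{local} if its action is unchanged by the
double braiding. For $X\in\Zc$, the number $s_{R,X}$ is the dimension of the
largest local submodule of the free module $R\ot X$. This is the compatibility
of $S$-matrices in \cite[\S 4]{KO}, applied to the local module $R$.
\end{enumerate}

\section{Techniques}\label{sec:tech}

\subsection{The Hecke ring}
By a \emph{Hopf bimodule} we mean a $K$-bimodule $W$ with an $H$-coaction for
which the action $K\ot W\ot K\to W$ is colinear. Examples are $K$ and the $C_i$.
The tensor product over $K$ of two Hopf bimodules is again one.

\begin{lema}\label{lema:product}
Let $C\subset H$ be a subcoalgebra with $KCK=C$, and $W$ a Hopf bimodule. Then
$\chi_C\,\chi_W=(\dim K)\,\chi_{C\ot_KW}$.
\end{lema}

\begin{proof}
Let $m=[H:K]$. Endow $H\ot C$ and $K\ot C$ with the diagonal right $K$-action
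and with the coaction on the factor $C$ only. Since $H$ is free over $K$, we
have $H\ot C\simeq(K\ot C)^m$ for both structures. Consider the bijections
\begin{align*}
H\ot C&\to H\ot C, & a\ot c&\mapsto ac_1\ot c_2,\\
C\ot K&\to K\ot C, & c\ot k&\mapsto k_1\ot ck_2.
\end{align*}
The first one is $K$-linear and colinear if its source is regarded as the sum of
$n$ copies of $C$. The second one is $K$-linear and colinear if its source has
the action on the factor $K$ and the diagonal coaction. Hence
$(C\ot K)^m\simeq C^n$ as right $K$-modules and $H$-comodules. Applying
$-\ot_KW$ we get an isomorphism of comodules $(C\ot W)^m\simeq(C\ot_KW)^n$. Now
take characters.
\end{proof}

Taking $C=K$, and then $W=K$, we see that $\chi_{C_i}=e\chi_{C_i}e$. Therefore
$$b_i:=\frac{\chi_{C_i}}{\dim K}=\frac{\dim C_i}{\dim K}\,u_i.$$

\begin{definition}
The \emph{Hecke ring} $\B$ of $K\subset H$ is the subring of $e(A\ot\Q)e$, with
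identity $e$, generated by $b_0,\dots,b_{r-1}$.
\end{definition}

\begin{lema}\label{lema:order}
Every element of $\B$ is an integral combination of elements $\chi_W/\dim K$,
where $W$ is a Hopf bimodule. The group $\B$ is free abelian of rank $r$, and
$\eps(\B)=\Z$.
\end{lema}

\begin{proof}
The group of these combinations contains $e$, and is stable under left
multiplication by the $b_i$ by Lemma \ref{lema:product}. So it contains $\B$. It
lies in $(\dim K)^{-1}A$, hence $\B$ is finitely generated as a group; its rank
is $r$ because it contains the $b_i$. Finally, $\eps(\B)$ is a subring of $\Q$
that is finitely generated as a group.
\end{proof}

\subsection{Divisibility of traces}
In this subsection $K$ has the Chevalley property and $d$ is as in Lemma
\ref{lema:chevalley}.

\begin{lema}\label{lema:trace}
If $W$ is a Hopf bimodule, then $\rho(\chi_W)\in nd\,\Z$. Consequently
$\rho(\B)\subset[H:K]\,d\,\Z$.
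\end{lema}

\begin{proof}
Since $\rho^2=n\rho$, the map $\pi(w)=n^{-1}w_{[0]}\rho(w_{[1]})$ is an
idempotent, and
$$\rho(\chi_W)=n\dim\pi(W).$$
This is enough when $K$ is semisimple. In general, by Lemma
\ref{lema:chevalley} it suffices to make $\pi(W)$ a projective $K$-module. Let
$K$ act on $W$ and on $M=W\ot\End H$ by
\begin{align*}
k\cdot w&=k_1wS^{-1}(k_2),\\
k\cdot(w\ot\varphi)&=k_1wS^{-1}(k_4)\ot L_{k_2}\varphi L_{S^{-1}(k_3)}.
\end{align*}
The map $W\to M$, $w\mapsto w_{[0]}\ot L_{w_{[1]}}$, is $K$-linear because $W$
is a Hopf bimodule. The map $\id\ot\Tr:M\to W$ is $K$-linear because
$S^{-1}(k_2)k_1=\eps(k)1$. Their composition is $n\pi$, so $\pi(W)$ is a direct
summand of $M$.

A composition series of the bimodule $W$ induces a filtration of $M$. Its
quotients are tensor products of $K$-modules of the form
$U\ot H\ot H^*\ot U'$, where $K$ acts on $H$ by left multiplication. They are
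projective since $H$ is free. Hence $M$ is projective. The last claim follows
from Lemma \ref{lema:order}.
\end{proof}

\subsection{Graded Hopf algebras}
The next lemma will be used to recognize quantum lines.

\begin{lema}\label{lema:roots}
Let $H=\bigoplus_{j=0}^NH(j)$ be a graded Hopf algebra with $K=H(0)$ semisimple.
Then all the roots of $\sum_j\dim H(j)\,t^j$ are roots of unity.
\end{lema}

\begin{proof}
We may assume that $H(N)\neq0$. Let $t\in\ku^\times$ have infinite order, and
let $\tau$ be the automorphism of $H$ acting by $t^j$ on $H(j)$. We have to show
that $\Tr\tau\neq0$.

Here $K$ is the coradical of $H$ and $e$ is the normalized integral of $K$. The
formula
$$\nu(y)=y_2\ot S^{-1}(y_1)\tau(y_3)$$
defines a degree-preserving coaction on $H$. Since $e$ is cocommutative,
$e_2\ot S^{-1}(e_1)e_3=e\ot1$. So $L_e$ is colinear, and $M=eH$ is a graded
subcomodule of dimension $[H:K]$. Its component $M(0)=\ku e$ is the trivial
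comodule.

We claim that the socle $\nu^{-1}(M\ot K)$ of $M$, which is graded, equals
$\ku e$. For $y\in H(j)$, let $y_{[0]}\ot y_{[1]}$ be the component of $\nu(y)$
in $H(j)\ot K$. This coaction and right multiplication make $H(j)$ a
Yetter-Drinfeld module over $K$. Since $S^2=\id$ on $K$, the map
$\Theta(y)=y_{[0]}y_{[1]}$ is $K$-colinear, and so
$$\Theta^l(y)=y_{[0]}y_{[1]}\cdots y_{[l]}.$$
By \cite{EG} there is $l>0$ such that $k_1\cdots k_l=\eps(k)1$ for all $k\in K$.
Thus $\Theta$ has finite order. If $y\in M(j)$ lies in the socle, then
$$\Theta(y)=y_2S^{-1}(y_1)\tau(y_3)=t^jy.$$
Hence $y=0$ or $j=0$, proving the claim.

So $M$ embeds in the injective hull of the trivial comodule. This hull has
dimension $[H:K]$, by Lemma \ref{lema:chevalley}(a) applied to $H^*$. Therefore
$M$ is injective, and it is isomorphic to $H^*f$ for an idempotent $f\in H^*$.
The socle of $H^*f$ is spanned by a left integral $\lambda$, and
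$\lambda f=\lambda$. Hence $\lambda\cdot M=\ku e$.

The integral $\lambda$ is homogeneous and the form $(a,b)\mapsto\lambda(ab)$ is
non-degenerate, so $\lambda$ vanishes on $H(j)$ for $j<N$. Thus
$\lambda\cdot\Lambda=e$ for some $\Lambda\in eH(N)$. Such a $\Lambda$ is a left
integral in $H$. For $a\in H$ we have
$\Lambda_1\ot a\Lambda_2=S(a)\Lambda_1\ot\Lambda_2$, whence
$$S^{-1}(\Lambda_1)\lambda(a\Lambda_2)=\lambda(\Lambda)\,a.$$
In other words, $S^{-1}(\Lambda_1)\ot\Lambda_2$ is $\lambda(\Lambda)$ times the
tensor of dual bases for the above form. We conclude that
$$1=\eps(\lambda\cdot\Lambda)=\lambda\big(S^{-1}(\Lambda_1)\tau(\Lambda_2)\big)
=\lambda(\Lambda)\Tr\tau,$$
and $\Tr\tau\neq0$.
\end{proof}

\section{Hopf subalgebras of prime index}\label{sec:prime}

In the following proofs, $[H:K]=p$ is prime.

\subsection{Proof of Theorem \ref{th:dichotomy}}
Let $T(b)$ be the trace of left multiplication by $b$ on the $r$-dimensional
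algebra $\B\ot\Q=e(A\ot\Q)e$. It is an integer for $b\in\B$.

\begin{step}\label{step:local}
If $b\in\B$, then $T(b)\equiv r\,\eps(b)\pmod p$.
\end{step}

Fix an embedding of the ring $\Z_p$ of $p$-adic integers into $\ku$. Then
$\B\ot\Z_p$ becomes a subring of $eHe$. Let $a\neq0$ be an idempotent in it. The
right $K$-module $aH$ is projective, being a summand of $H$. By Lemma
\ref{lema:chevalley},
$$\rho(a)=\dim aH=jd\quad\text{and}\quad\dim eH=pd,$$
for some integer $j$ with $1\leq j\leq p$. On the other hand $j\in p\Z_p$, by
Lemma \ref{lema:trace}. So $j=p$ and $a=e$.

Idempotents lift from $\B/p\B$ to $\B\ot\Z_p$. Hence the finite ring $\B/p\B$ is
local, and its radical is the kernel of $\eps:\B/p\B\to\F_p$. Thus
$b-\eps(b)e$ is nilpotent modulo $p$, and its trace is divisible by $p$.

\begin{step}\label{step:bound}
If $i\neq0$, then $\dfrac{\dim C_i}{\dim K}\,\big(r-T(u_i)\big)\geq p$.
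\end{step}

The matrix of left multiplication by $u_i$ in the basis $(u_j)$ has entries in
$[0,1]$. One of its diagonal entries is $0$, because $u_iu_0=u_i$. So
$T(u_i)<r$ and the left-hand side is positive. It equals $r\,\eps(b_i)-T(b_i)$,
which is a multiple of $p$ by Step \ref{step:local}.

\begin{step}\label{step:equal}
If $i\neq0$, then $\dim C_i=n_i$.
\end{step}

By \eqref{eq:regular}, $T(\chi_H)=n$. Also $\sum_in_i=n$ and $T(u_0)=r$. Hence
\eqref{eq:ni} gives
$$\sum_{i=1}^{r-1}\frac{n_i}{\dim K}\,\big(r-T(u_i)\big)
=\frac{rn-n}{\dim K}=(r-1)\,p.$$
By Step \ref{step:bound}, the $i$-th term is at least $p\,n_i/\dim C_i$, which
is at least $p$ by \eqref{eq:ci}. There are $r-1$ terms, so equality holds
everywhere.

\medbreak\noindent{\bf Final Step.}
Let $H'=\bigoplus_{i\neq0}C_i$. By Step \ref{step:equal}, all the composition
factors of $H/H'$ lie in $D_0$.

Let $Y\in D_0$. Its injective hull embeds in $H$ and meets $H'$ trivially, so
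its composition factors lie in $D_0$. Since $D_0$ is closed under duals, the
same is true of the projective cover of $Y$, and hence of the projective cover
$P$ of $H/H'$. The map $P\to H/H'$ lifts to $H$, and the image of the lift lies
in $C_0$. Therefore $H=C_0\oplus H'$.

Now $C_0C_0$ is a quotient of $C_0\ot C_0$, whose composition factors lie in
$D_0$. So $C_0$ is a sub-bialgebra, hence a Hopf subalgebra, and it contains
$K$. As the index is prime, $C_0=H$ or $C_0=K$. In the first case every simple
$H$-comodule is a $K$-comodule, that is, $K$ contains the coradical. In the
second case $H=K\oplus H'$. \qed

\subsection{Proof of Theorem \ref{th:main}}
If $H=K\oplus H'$ as coalgebras, then the trivial comodule is a direct summand
of $H$. So $H$ is cosemisimple, hence semisimple. Otherwise $K$ is the coradical
of $H$, by Theorem \ref{th:dichotomy}. The two cases exclude each other because
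$K\neq H$.

\medbreak\emph{(i). $H$ is semisimple.}
Let $X$ be a simple summand of the algebra $R$ in $\Zc$. Since $R$ contains the
unit object, $\dim X<p$. By (Z2), the largest local submodule of $R\ot X$ has
dimension $p\ell$ for an integer $\ell\leq\dim X$. Moreover $\ell\geq1$, because
$R$ is local and $\Hom_R(R\ot X,R)\neq0$.

By (Z1) and (Z3), $p\ell/\dim X$ is an integer. As $\dim X$ is prime to $p$, we
get $\ell=\dim X$. So $R\ot X$ is local. Restricting the locality condition to
$1\ot X\subset R\ot X$, we see that the double braiding of $R$ and $X$ is the
identity.

Thus the fusion subcategory generated by $R$ is symmetric, and its twist is
trivial. By Deligne's theorem \cite[\S 9.9]{EGNO} it is equivalent to
$\Rep\Gamma$ for a finite group $\Gamma$. The connected \'etale algebra $R$ is
then the algebra of functions on a transitive $\Gamma$-set with $p$ elements.
The action is faithful because $R$ generates $\Rep\Gamma$.

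\medbreak\emph{(ii). $K$ is the coradical of $H$.}
Write $\gr H\simeq Q\#K$, where $Q=\bigoplus_jQ(j)$ is the diagram of $H$
\cite{AS}, and let $h(t)=\sum_j\dim Q(j)\,t^j$. Then $h(0)=1$ and $h(1)=p$. By
Lemma \ref{lema:roots}, $h$ is a product of cyclotomic polynomials $\Phi_l$ with
$l>1$. Recall that $\Phi_l(1)=q$ if $l$ is a power of a prime $q$, and
$\Phi_l(1)=1$ otherwise. So $\Phi_{p^a}$ divides $h$ for some $a\geq1$.

The remainder of $h$ modulo $t^{p^a}-1$ has non-negative integer coefficients
with sum $p$. It equals $\Phi_{p^a}f$ with $\deg f<p^{a-1}$, so its coefficients
are those of $f$, each repeated $p$ times. Hence they are at most $1$, and so
are those of $h$. Since $Q(1)\neq0$, we get $Q(1)=\ku x$.

Let $(g,\eta)$ define the Yetter-Drinfeld module $\ku x$. The subalgebra of $Q$
generated by $x$ is the Nichols algebra $\ku[x]/(x^l)$, where $l>1$ is the order
of $\eta(g)$. Its bosonization is a Hopf subalgebra of $\gr H$, so $l$ divides
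$p$. Thus $Q=\ku[x]/(x^p)$, and $p$ divides the orders of $g$ and $\eta$. \qed

\subsection{Proof of Corollary \ref{cor:braided}}
Let $Q$ be such a Hopf algebra over $K$, of dimension $p$, and let $H=Q\#K$. If
$H$ is semisimple, then the counit does not vanish on the integrals of $Q$, and
$Q$ is semisimple.

Otherwise $K$ is the coradical of $H$. The quotient coalgebra $Q$ of $H$ is then
connected, so its space $V$ of primitive elements is non-zero. Since $V\#K$ lies
in the first term of the coradical filtration, Theorem \ref{th:main} shows that
$V=\ku x$, with braiding of order $p$. By the quantum binomial formula,
$1,x,\dots,x^{p-1}$ are linearly independent and $x^p$ is primitive. The
braiding fixes $x^p\ot x^p$ but not $x\ot x$, so $x^p=0$. \qed

\subsection{Proof of Theorem \ref{th:groups}}
Let $K=\ku G$. A one-dimensional Yetter-Drinfeld module over $K$ is supported on
a central element, and the center of $G$ is trivial. So there are no quantum
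lines over $K$. By Theorem \ref{th:main}, $H$ is semisimple and $c^2=\id$ on
$\Hb\ot\Hb$. We shall use that, as $H$ is free over $K$,
\begin{equation}\label{eq:coinv}
K=\{h\in H: h_1\ot\overline{h_2}=h\ot\overline1\}.
\end{equation}

\setcounter{step}{0}
\begin{step}
The coaction on $\Hb$ is trivial.
\end{step}

For $x\in\Hb$ we have
$x\ot\overline1=c^2(x\ot\overline1)=x_{[0]}\ot\overline{x_{[1]}}$. By
\eqref{eq:coinv}, the coaction takes values in $\Hb\ot K$. Thus $\Hb$ is a
Yetter-Drinfeld module over $\ku G$, with the same braiding. Since $c^2=\id$,
the elements of its support commute with each other. They generate an abelian
normal subgroup of $G$, which must be trivial.

\begin{step}
The category of $H$-comodules is graded by a finite group, and the simple
comodules of degree $1$ are the elements of a normal subgroup $N$ of $G$.
\end{step}

The Yetter-Drinfeld condition now gives $xh_1\ot h_2=xh_2\ot h_1$ for
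$x\in\Hb$ and $h\in H$. So the matrix coefficients of the module $\Hb$ generate
a central Hopf subalgebra of $H^*$. This is the algebra of functions on a finite
group. Its primitive idempotents decompose $H$ into subcoalgebras $H_\gamma$
with $H_\gamma H_{\gamma'}\subset H_{\gamma\gamma'}$, which gives the grading.
The neutral component acts on $\Hb$ through $\eps$, so it lies in $K$ by
\eqref{eq:coinv}. It is therefore $\ku N$, where $N$ is the kernel of the degree
map on $G$.

\medbreak\noindent{\bf Final Step.}
The group $N$ has no non-trivial abelian normal subgroup, since otherwise the
center of its Fitting subgroup would be one for $G$. Let $Y$ be a simple
comodule and set
$$N_l=\{g\in N:gY\simeq Y\},\qquad N_r=\{g\in N:Yg\simeq Y\}.$$
The comodules $Y\ot Y^*$ and $Y^*\ot Y$ have degree $1$, so
$|N_l|=|N_r|=(\dim Y)^2$. If $g\in N$, then $Y^*\ot gY$ has degree $1$ too, so
$gY\simeq Yg'$ for some $g'\in N$. Comparing left stabilizers we get
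$gN_lg^{-1}=N_l$. Thus $N_l$ is normal in $N$.

Let $C\subset H$ be the simple subcoalgebra corresponding to $Y$. It is free of
rank one over $\ku N_l$ on the left, and over $\ku N_r$ on the right. So $N_l$
and $N_r$ act on the matrix algebra $C^*$ by commuting automorphisms. Both
actions are faithful and fix only the scalars. An element $g\in N_l$ acts by
conjugation by some $v_g$, and $N_r$ acts on the line $\ku v_g$ by a character.
This defines a homomorphism $N_l\to\Hom(N_r,\ku^\times)$. If $g$ is in its
kernel, then $v_g$ is a scalar and $g=1$. Hence $N_l$ is abelian, so it is
trivial and $\dim Y=1$.

We have shown that $H$ is cosemisimple and pointed, that is, a group algebra.
\qed

\subsection{Remarks and examples}

\begin{obs}
Let $H$ be non-semisimple of dimension $pq$, with $p$ and $q$ odd primes. Then
$\Tr S^2=0$, so $S^4\neq\id$. By Radford's formula for $S^4$, $H$ or $H^*$ has a
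non-trivial group-like, hence a group algebra of prime index. Theorem
\ref{th:main} forces $p=q$. This recovers the theorem of \cite{ZLY}.
\end{obs}

\begin{exa}\label{exa:composite}
Let $m$ be composite, $p$ a prime divisor of $m$, and $\zeta$ a primitive $p$-th
root of unity. Let $U$ be the Hopf algebra of dimension $pm$ generated by a
group-like $g$ and an element $x$, with
$$\Delta(x)=x\ot1+g\ot x,\qquad g^m=1,\qquad gx=\zeta xg,\qquad x^p=1-g^p.$$
It is not semisimple. It has exactly $p$ one-dimensional modules, and $g^p$ acts
trivially on them. As $g^p\neq1$, it has other simple modules as well. Thus the
group-likes of $H=U^*$ have index $m$, but $H$ is neither semisimple nor
pointed. So Theorems \ref{th:main} and \ref{th:dichotomy} fail for index $m$.
\end{exa}

\begin{exa}
Twist $\ku\mathbb A_5$ by a non-degenerate $\mathbb A_4$-invariant twist
supported on the Klein subgroup of $\mathbb A_4$ \cite{Ni}. The result is not
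cocommutative and contains $\ku\mathbb A_4$ with index $5$. So in Theorem
\ref{th:groups} it is not enough to assume that $G$ has trivial center.
\end{exa}

\end{document}
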